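\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\perf}{\mathfrak{perf}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cHom}{\mathscr{H}\!om}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Ch}{\check{\Gamma}}
\newcommand{\Lt}{\otimes^{\mathrm{L}}}
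\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\od}{\mathsf{od}}

\title{Exponentially twisted cyclic homology via \v{C}ech complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shklyarov identified the exponentially twisted de Rham cohomology of a smooth variety, as a module over the Weyl algebra, with a twisted periodic cyclic homology of its perfect complexes. His proof builds on Keller's theorem for the untwisted case, and thereby on the localization theorems of Thomason--Trobaugh and of Keller. We give a short proof which uses none of these results. It needs a finite affine cover, the bar resolution and the Hochschild--Kostant--Rosenberg theorem for algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth variety in characteristic $0$. Write $\perf\,X$ for its dg category of perfect complexes and $\perf_\circ X$ for the subcategory of acyclic ones. Results of Keller \cite{K0} and Weibel \cite{We} give
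\begin{equation}\label{ke}
\HP_{\ev/\od}(\perf\,X,\perf_\circ X)\simeq\bigoplus_{k\ \mathrm{even/odd}}\mathbb{H}^k(\Omega^*_X,d).
\end{equation}
Given regular functions $\bff=(f_1,\ldots,f_m)$ on $X$, Shklyarov defined a twisted version of the left-hand side and proved \cite[Thm.~4.2]{Shk} that
\begin{equation}\label{sh}
\HP_{\ev/\od}(\perf\,X,\perf_\circ X,\bff)\simeq\bigoplus_{k\ \mathrm{even/odd}}\mathbb{H}^k\Big(\Omega^*_X[\btau],\,d-\sum_{i=1}^m\tau_i\,df_i\Big)
\end{equation}
as modules over the Weyl algebra $A_m$. He deduced that the right-hand side, the Laplace transform of the Gauss--Manin system of $\bff$, is invariant under Fourier--Mukai equivalences relative to $\mathbb{A}^m$.

For the algebra of functions on an affine open set, the comparison with differential forms is a short calculation. The difficulty in (\ref{sh}) is to get from $\perf\,X$ to these algebras. In \cite{Shk} the Hochschild complexes are sheafified, together with all their operators, and the resulting unbounded complexes are replaced by Godement resolutions. That this does not change the homology is quoted from \cite[Thm.~5.2]{K0}. Keller's proof, in turn, introduces categories with supports and combines the Thomason--Trobaugh theorem \cite{TT} with the invariance and localization theorems of \cite{K1}. The same method is used for matrix factorizations in \cite{Ef} and over a base ring in \cite{CT}.

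The purpose of this note is to prove (\ref{sh}) directly (Theorem \ref{main}). The idea is to localize \emph{one tensor factor} of the Hochschild complex first. Let $\fI(U)$ be the dg category of bounded below perfect complexes of injectives on an open set $U$. The Hochschild complex $\rC(\fI(X))$ is not additive in the category, so the sheaf property of morphisms does not apply to it as it stands. But restriction factors through a Hochschild complex with coefficients:
\begin{equation}\label{idea}
\rC(\fI(X))\longrightarrow\rC(\fI(X);\fI(U))\longrightarrow\rC(\fI(U)).
\end{equation}
The middle term is exact in the coefficients, so its \v{C}ech complex resolves the first term. The second arrow is a quasi-isomorphism when $U$ is affine and obtained by inverting a section of a line bundle; this follows from the bar resolution (Proposition \ref{key}). The middle term has no cyclic operator, but none is needed: the composite (\ref{idea}) comes from a dg functor and so commutes with all the operators.

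Proposition \ref{key} also supplies the only Morita invariance that we use. Thus the proof involves no sheafification, no hypercohomology of unbounded complexes, no supports and no quotient categories. It does not assume (\ref{ke}), which is the case $m=0$. Beyond the definitions of the two sides of (\ref{sh}) and textbook facts on sheaves, we quote only the Hochschild--Kostant--Rosenberg theorem.

The ingredients have predecessors. Comparing with forms on affine open sets is Keller's plan. The local formulas and the homotopy in Sections \ref{s3} and \ref{s4} are those of \cite{Shk}, and we verify them here. Proposition \ref{key} is an instance of the known change-of-rings principle for homological epimorphisms \cite{GL,Su}, whose prototype is central localization \cite{Br}. Bimodule arguments of a related kind are used for Hochschild cohomology of ringed spaces in \cite{LV} and for topological Hochschild homology in \cite{BM}. A different use of \v{C}ech complexes, with an explicit trace map built from connections, appears in \cite{CKK}. What we add is the use of (\ref{idea}) in place of the localization theorems.

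\medskip
\noindent{\bf Conventions.} We work over a field $\K$ of characteristic $0$, and varieties are quasi-projective. Differentials have degree $+1$ and commutators are graded. Sheaves are taken in a fixed universe, so that our dg categories may be treated as small.

\section{DG categories and Hochschild complexes with coefficients}

\subsection{}\label{hoch}
Let $\fA$ be a dg category and $M$ an $\fA$-bimodule, with $M(x,y)$ contravariant in $x$ and covariant in $y$. Let $\bar\fA(x,y)$ be $\fA(x,y)$ for $x\neq y$ and $\fA(x,x)/\K\,\mathrm{id}_x$ for $x=y$. The normalized Hochschild complex is
\[
\rC(\fA;M)=\bigoplus_{n\geq0}\ \bigoplus_{x_0,\ldots,x_n}M(x_1,x_0)\otimes\bar\fA(x_2,x_1)[1]\otimes\cdots\otimes\bar\fA(x_{n+1},x_n)[1]\qquad(x_{n+1}:=x_0).
\]
Its elements are written $a_0[a_1|\ldots|a_n]$, and $n$ is called the \emph{length}. The differential $b$ is the usual one: the differential of the tensor product plus the signed sum of the products of cyclically adjacent entries. We put $\rC(\fA)=\rC(\fA;\fA)$.

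The filtration by length is increasing, bounded below and exhaustive, and its graded pieces are direct sums of tensor products of complexes over a field. This gives:

\smallskip
\noindent(H1) \emph{The functor $\rC(\fA;-)$ is exact and preserves quasi-isomorphisms. It commutes with direct sums, with direct limits and with tensoring by a complex of vector spaces.}
\smallskip

A right module $P$ and a left module $Q$ define a bimodule $(x,y)\mapsto Q(y)\otimes P(x)$. Moving the factor $Q$ to the end identifies its Hochschild complex with the bar complex $P\Lt_\fA Q$, spanned by the tensors $p[a_1|\ldots|a_n]q$. The usual contraction $p[a_1|\ldots|a_n]q\mapsto\pm\,\mathrm{id}[p|a_1|\ldots|a_n]q$ gives:

\smallskip
\noindent(H2) \emph{For every object $x$ the action map $\fA(-,x)\Lt_\fA Q\to Q(x)$ is a quasi-isomorphism.}

\subsection{}
Let $\Phi:\fA\to\fB$ be a dg functor, where $\fB$ is a dg category of complexes of sheaves closed under shifts and cones. Through $\Phi$, every $\fB$-bimodule is an $\fA$-bimodule. We say that a set of objects \emph{generates} $\fB$ if no proper thick subcategory of $\rH^0(\fB)$ contains it.

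\begin{proposition}\label{key}
Suppose that
\begin{enumerate}
\item[i)] the image of $\Phi$ generates $\fB$;
\item[ii)] every object $z$ of $\fA$ begins a sequence $z=z_0\to z_1\to\cdots$ of closed morphisms of degree $0$, all sent by $\Phi$ to isomorphisms, such that
$\varinjlim\fA(w,z_k)\to\varinjlim\fB(\Phi w,\Phi z_k)$
is a quasi-isomorphism for every object $w$ of $\fA$.
\end{enumerate}
Then $\rC(\fA;\fB)\to\rC(\fB)$ is a quasi-isomorphism.
\end{proposition}

\noindent{\bf Proof.} Fix an object $x$ of $\fB$ and put $Q=\fB(x,\Phi-)$. We claim that the composition map
\[
\mu_y:\ \fB(\Phi-,y)\Lt_\fA Q\longrightarrow\fB(x,y)
\]
is a quasi-isomorphism for every $y$. It is a morphism between dg functors of $y$, so the objects $y$ for which this holds form a thick subcategory. By i) we may assume $y=\Phi z$. Consider
\[
\varinjlim\,\fA(-,z_k)\Lt_\fA Q\longrightarrow\varinjlim\,\fB(\Phi-,\Phi z_k)\Lt_\fA Q\longrightarrow\varinjlim\,\fB(x,\Phi z_k).
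\]
The first arrow is a quasi-isomorphism by ii) and (H1), and the composite is one by (H2). The second arrow is $\mu_{\Phi z}$, since the transition maps of the last two systems are invertible. This proves the claim.

Call a $\fB$-bimodule $M$ \emph{good} if $\rC(\fA;M)\to\rC(\fB;M)$ is a quasi-isomorphism. For the free bimodule $M=\fB(x,-)\otimes\fB(-,y)$, this map followed by the quasi-isomorphism (H2) for $\fB$ is $\mu_y$. So free bimodules are good. The bar resolution
\[
R(x,y)=\fB(-,y)\Lt_\fB\fB(x,-)
\]
is filtered by length, and the graded pieces are direct sums of free bimodules tensored with complexes of vector spaces. By (H1), $R$ is good. By (H2), $R\to\fB$ is a quasi-isomorphism of bimodules, so $\fB$ is good. \hfill$\blacksquare$

\begin{corollary}[Morita invariance]\label{mor}
If $\Phi$ induces quasi-isomorphisms of morphism complexes and its image generates $\fB$, then $\rC(\fA)\to\rC(\fB)$ is a quasi-isomorphism.
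\end{corollary}

\noindent{\bf Proof.} The map $\rC(\fA)\to\rC(\fA;\fB)$ is a quasi-isomorphism by (H1). Now apply Proposition \ref{key} with constant sequences. \hfill$\blacksquare$

\subsection{}\label{geo}
Let $X$ be a smooth variety. The objects of $\perf\,X$ are the complexes of $\cO_X$-modules that are locally quasi-isomorphic to bounded complexes of vector bundles. For $U\subset X$ open, let $\fI(U)\subset\perf\,U$ be the full dg subcategory of bounded below complexes of injective $\cO_U$-modules. Its morphism complexes compute $\mathrm{Ext}^*_U$. Restriction to an open set preserves injectives, so $\fI$ is a presheaf of dg categories.

Fix an injective resolution $\cJ$ of $\cO_X$. If $U$ is affine, then $\cJ|_U$ generates $\fI(U)$. Indeed, a perfect complex is built by shifts and cones from its finitely many cohomology sheaves. These are coherent, so on the smooth affine variety $U$ they have finite resolutions by direct summands of free sheaves of finite rank.

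Call an open set \emph{principal} if it is affine and is the non-vanishing locus of a global section of a line bundle on $X$. Intersections of two principal open sets are principal. Embed $X$ in a projective space. The homogeneous polynomials of positive degree that vanish on $\overline X\setminus X$ define principal open sets covering $X$. We fix a finite cover $U_1,\ldots,U_r$ by such sets.

\begin{proposition}\label{loc}
If $U$ is principal, then $\rC(\fI(X);\fI(U))\to\rC(\fI(U))$ is a quasi-isomorphism.
\end{proposition}

\noindent{\bf Proof.} We apply Proposition \ref{key} to the restriction functor. Condition i) holds because the image contains $\cJ|_U$. Let $U$ be the non-vanishing locus of $s\in\Gamma(X,\cL)$. To an object $\cF$ of $\fI(X)$ attach the sequence
\[
\cF\xrightarrow{\,s\,}\cF\otimes\cL\xrightarrow{\,s\,}\cF\otimes\cL^{2}\xrightarrow{\,s\,}\cdots .
\]
It lies in $\fI(X)$, and its arrows are invertible on $U$. For another object $\cE$, the complex $\cG=\mathrm{R}\cHom(\cE,\cF)$ has bounded coherent cohomology. Condition ii) asks that
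\[
\varinjlim\,\mathbb{H}^*(X,\cG\otimes\cL^k)\longrightarrow\mathbb{H}^*(U,\cG)
\]
be bijective. By truncation and the five lemma, it suffices to check this for a coherent sheaf $\cG$. Compute the two sides with the affine covers $\{U_\alpha\}$ and $\{U_\alpha\cap U\}$. The map of \v{C}ech complexes is an isomorphism, because $\varinjlim\Gamma(V,\cG\otimes\cL^k)=\Gamma(V\cap U,\cG)$ for every affine open $V$ \cite[II.5.14]{Ha}. \hfill$\blacksquare$

\section{Twisted periodic homology}

This section recalls the definitions of \cite[Sect.~3]{Shk}.

\subsection{}
Let $u$ and $\btau=(\tau_1,\ldots,\tau_m)$ be variables of degrees $2$ and $0$. Consider a complex $(V,b)$ with operators $B,\beta_i$ of degree $-1$, $e_i$ of degree $0$ and $E_i$ of degree $-2$, for $1\le i\le m$. Let $\Tot(V)$ be the graded space whose degree $n$ part consists of the series $\sum_{k\geq k_0}v_ku^k$ with $v_k\in V^{n-2k}[\btau]$. On $\Tot(V)$ put
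\[
D=b+uB+u\sum_i\tau_i\beta_i,\qquad\partial_i=\frac{\partial}{\partial\tau_i}-e_i-uE_i .
\]
We call $V$ a \emph{$\Lambda$-complex} if
\begin{equation}\label{rel}
D^2=0,\qquad[\partial_i,D]=0\quad(1\le i\le m).
\end{equation}
These are the dg $\Lambda_m^{\rm ext}$-modules of \cite{Shk}. The cohomology $\HP_*(V)$ of $(\Tot(V),D)$ is $2$-periodic and carries the operators $\tau_i$ and $\partial_i$. \emph{Morphisms} of $\Lambda$-complexes are chain maps that commute with all of $B,\beta_i,e_i,E_i$. Their cones are $\Lambda$-complexes, with the usual sign on the odd operators. The next fact is standard.

\begin{proposition}\label{per}
A morphism of $\Lambda$-complexes that is a quasi-isomorphism for $b$ induces an isomorphism on $\HP_*$, commuting with all $\tau_i$ and $\partial_i$.
\end{proposition}

\noindent{\bf Proof.} Passing to the cone, we must show that $\HP_*(V)=0$ when $(V,b)$ is acyclic. The lowest coefficient $v_k$ of a $D$-cocycle $v$ satisfies $bv_k=0$, so $v_k=bw_k$ with $w_k\in V[\btau]$. The cocycle $v-D(w_ku^k)$ starts with a higher power of $u$. Iterating, we get $v=D(\sum_k w_ku^k)$. \hfill$\blacksquare$

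\subsection{}
Let $\fA$ be a dg category with closed natural endomorphisms $\bt=(t_1,\ldots,t_m)$ of degree $0$ of the identity functor. For $c=a_0[a_1|\ldots|a_n]$ in $\rC(\fA)$, put $\nu_j=|a_0|+\cdots+|a_j|-j$ and
\begin{align*}
Bc&=\sum_{k=0}^n(-1)^{\nu_n(\nu_k+1)}\,\mathrm{id}[a_{k+1}|\ldots|a_n|a_0|\ldots|a_k],\\
\beta_ic&=-\sum_{j=0}^n(-1)^{\nu_j}\,a_0[a_1|\ldots|a_j|t_i|a_{j+1}|\ldots|a_n],\\
e_ic&=t_ia_0[a_1|\ldots|a_n],\\
E_ic&=\sum_{0\le j\le k\le n}(-1)^{\nu_j+(\nu_n-1)\nu_k}\,\mathrm{id}[a_{k+1}|\ldots|a_n|a_0|\ldots|a_j|t_i|a_{j+1}|\ldots|a_k].
\end{align*}
(In \cite{Shk} the entries inside the bracket are numbered from right to left.) The relations (\ref{rel}) for these operators are Cartan homotopy formulas, cf.\ \cite{Get}. They are needed to define the left-hand side of (\ref{sh}), so they are presupposed by the statement we prove.

The formulas show that a dg functor preserving the $t_i$ induces a morphism of $\Lambda$-complexes. For a full dg subcategory $\fA_\circ\subset\fA$ one sets
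\[
\rC(\fA,\fA_\circ)=\mathrm{Cone}\big(\rC(\fA_\circ)\to\rC(\fA)\big),\qquad\HP_*(\fA,\fA_\circ,\bt)=\HP_*(\rC(\fA,\fA_\circ)).
\]

\section{Twisted periodic homology of a smooth variety}

\subsection{}
Let $X$ be a smooth variety and $\bff=(f_1,\ldots,f_m)$ regular functions on it. On the categories $\perf\,X$ and $\fI(U)$, and on the algebras $\cO(U)$, we take $t_i$ to be multiplication by $f_i$. The Weyl algebra $A_m$ acts on the complex $(\Omega^*_X[\btau],d-\sum\tau_i\,df_i)$, and hence on its hypercohomology, through the operators $\tau_i$ and $\frac{\partial}{\partial\tau_i}-f_i$.

For a presheaf of complexes $V$, let $\Ch(V)$ be the total complex formed from the \v{C}ech groups
\[
\Ch^p(V)=\bigoplus_{\alpha_0<\cdots<\alpha_p}V(U_{\alpha_0}\cap\cdots\cap U_{\alpha_p}),\qquad0\le p<r,
\]
with \v{C}ech differential $\delta$. Odd operators on $V$, including its differential, act on $\Ch^p(V)$ with the sign $(-1)^p$, so they anticommute with $\delta$. In this way $\Ch$ takes presheaves of $\Lambda$-complexes to $\Lambda$-complexes. Since $p$ is bounded, a map of presheaves that is a quasi-isomorphism on every principal open set induces a quasi-isomorphism on $\Ch$.

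\subsection{}
We can now prove (\ref{sh}).

\begin{theorem}[{\cite[Thm.~4.2]{Shk}}]\label{main}
The operators $\tau_i$ and $\partial_i$ make $\HP_*(\perf\,X,\perf_\circ X,\bff)$ an $A_m$-module, and there is an isomorphism of $A_m$-modules
\[
\HP_{\ev/\od}(\perf\,X,\perf_\circ X,\bff)\simeq\bigoplus_{k\ \mathrm{even/odd}}\mathbb{H}^k\Big(\Omega^*_X[\btau],\,d-\sum_{i=1}^m\tau_i\,df_i\Big).
\]
\end{theorem}

\noindent{\bf Proof.} Consider the chain of maps
\begin{equation}\label{zig}
\rC(\perf\,X,\perf_\circ X)\xleftarrow{\ \iota\ }\rC(\fI(X))\xrightarrow{\ \rho\ }\Ch(\rC(\fI))\xleftarrow{\ \kappa\ }\Ch(\rC(\cO))\xrightarrow{\ \varepsilon\ }\Ch(\Omega^{-*}).
\end{equation}
Here $\rC(\fI)$ and $\rC(\cO)$ are the presheaves $U\mapsto\rC(\fI(U))$ and $U\mapsto\rC(\cO(U))$. The map $\iota$ comes from inclusion and $\rho$ from restriction. The map $\kappa$ comes from the dg functors $\cO(U)\to\fI(U)$ sending the only object to $\cJ|_U$ and a function $g$ to multiplication by $g$. All these functors preserve the $f_i$, so $\iota,\rho,\kappa$ are morphisms of $\Lambda$-complexes. The map $\varepsilon$ is defined in Section \ref{s3}. We show that the four maps are quasi-isomorphisms, and then compute $\HP_*$ of the last term.

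\subsubsection{}
We begin with $\iota$. Let $\fD$ have as objects the disjoint union of those of $\fI(X)$ and of $\perf_\circ X$, with morphisms taken in $\perf\,X$. A perfect complex has bounded cohomology, so it maps to an object of $\fI(X)$ with acyclic cone. Hence the image of $\fD$ generates $\perf\,X$. By Corollary \ref{mor}, $\rC(\fD)\to\rC(\perf\,X)$ is a quasi-isomorphism.

The quotient of $\rC(\fD)$ by $\rC(\fI(X))\oplus\rC(\perf_\circ X)$ is the sum of the tensor products indexed by cycles $x_0,\ldots,x_n$ containing objects of both kinds. Each such product has a factor $\fD(x,y)$ with $x$ acyclic and $y$ a bounded below complex of injectives. This factor is acyclic, so the filtration by length shows that the quotient is acyclic. Therefore
\[
\rC(\fI(X))\oplus\rC(\perf_\circ X)\longrightarrow\rC(\perf\,X)
\]
is a quasi-isomorphism. Its cone is the cone of $\iota$.

\subsubsection{}
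Next we treat $\rho$. For $\cE,\cF$ in $\fI(X)$, the terms $\prod_j\cHom(\cE^j,\cF^{j+k})$ of the complex $\cHom(\cE,\cF)$ are flabby, because the components of $\cF$ are injective. Flabby sheaves have no higher \v{C}ech cohomology \cite[III.4.3]{Ha}. So
\[
0\to\fI(X)\to\bigoplus_\alpha\fI(U_\alpha)\to\bigoplus_{\alpha<\alpha'}\fI(U_\alpha\cap U_{\alpha'})\to\cdots\to\fI(U_1\cap\cdots\cap U_r)\to0
\]
is a finite exact sequence of $\fI(X)$-bimodules. Applying the exact functor $\rC(\fI(X);-)$, we see that the first arrow in
\[
\rC(\fI(X))\longrightarrow\Ch\big(U\mapsto\rC(\fI(X);\fI(U))\big)\longrightarrow\Ch(\rC(\fI))
\]
is a quasi-isomorphism. The second is one by Proposition \ref{loc}. The composite is $\rho$.

\subsubsection{}\label{s3}
The remaining two maps are checked on an affine open set $U$. The functor $\cO(U)\to\fI(U)$ satisfies the hypotheses of Corollary \ref{mor}, since $\cJ|_U$ generates $\fI(U)$ and $\mathrm{Ext}^*_U(\cO_U,\cO_U)=\cO(U)$. Hence $\kappa$ is a quasi-isomorphism.

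Let $\Omega^{-*}$ denote the complex with $\Omega_X^q$ in degree $-q$ and zero differential. The Hochschild--Kostant--Rosenberg theorem (\cite{HKR}, \cite[1.3.16, 3.4.4]{L}) states that, for $U$ smooth and affine,
\[
\varepsilon:\rC(\cO(U))\to\Omega^{-*}(U),\qquad a_0[a_1|\ldots|a_n]\mapsto\frac1{n!}\,a_0\,da_1\wedge\cdots\wedge da_n,
\]
is a quasi-isomorphism. It satisfies\footnote{In \cite[Sect.~4.2.3]{Shk} the last constant is given as $+\frac12$. Its value does not affect the argument.}
\begin{equation}\label{hkr}
\varepsilon B=d\,\varepsilon,\qquad\varepsilon\beta_i=-df_i\wedge\varepsilon,\qquad\varepsilon e_i=f_i\,\varepsilon,\qquad\varepsilon E_i=-\tfrac12\,df_i\wedge d\,\varepsilon .
\end{equation}
To see this, note that now $\nu_j=-j$, and put $\omega=da_0\wedge\cdots\wedge da_n$, so that $d\varepsilon(c)=\omega/n!$. The formula for $e_i$ is clear. Each of the $n+1$ terms of $Bc$ is sent to $\omega/(n+1)!$. Each of the $n+1$ terms of $\beta_ic$ is sent to $-df_i\wedge\varepsilon(c)/(n+1)$. In the term $(j,k)$ of $E_ic$, move $df_i$ to the front and then undo the cyclic rotation. The total sign has exponent
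\[
\big(j+(n-1)k\big)+(n-k+j+1)+(n-k)(k+1)\equiv1\pmod 2 .
\]
So each of the $(n+1)(n+2)/2$ terms is sent to $-df_i\wedge\omega/(n+2)!$, which proves (\ref{hkr}).

Equip $\Omega^{-*}$ with the operators $B=d$, $\beta_i=-df_i\wedge$, $e_i=f_i$ and $E_i=-\frac12df_i\wedge d$. They satisfy (\ref{rel}), because $\varepsilon$ is surjective on affine open sets. Thus the last arrow of (\ref{zig}) is also a quasi-isomorphism of $\Lambda$-complexes. By Proposition \ref{per},
\begin{equation}\label{red}
\HP_*(\perf\,X,\perf_\circ X,\bff)\simeq\HP_*(\Ch(\Omega^{-*})),
\end{equation}
compatibly with all $\tau_i$ and $\partial_i$.

\subsubsection{}\label{s4}
The complex $\Ch(\Omega^{-*})$ is bounded, so $\Tot$ of it consists of Laurent polynomials in $u$. On this space
\[
D=\delta+u\Big(d-\sum_j\tau_j\,df_j\wedge\Big),\qquad\partial_i=\frac{\partial}{\partial\tau_i}-f_i+\frac u2\,df_i\wedge d .
\]
The odd operator $f_id$ anticommutes with $\delta$ and with each $df_j\wedge$, and $[d,f_id]=df_i\wedge d$. Hence $u\,df_i\wedge d=[D,f_id]$, and $\partial_i$ acts on cohomology as $\frac{\partial}{\partial\tau_i}-f_i$.

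Let $L$ be the \v{C}ech complex of $(\Omega^*_X[\btau],d-\sum\tau_j\,df_j)$, with $\Ch^p(\Omega^q)[\btau]$ in degree $p+q$. It computes the hypercohomology together with its $A_m$-action, because the cover is affine and the sheaves $\Omega^q_X[\btau]$ are quasi-coherent. Multiplying $q$-forms by $u^{-q}$ gives an isomorphism of complexes
\[
\Tot(\Ch(\Omega^{-*}))\simeq L[u^{\pm1}]
\]
that commutes with $\tau_i$ and $\frac{\partial}{\partial\tau_i}-f_i$. The cohomology of $L[u^{\pm1}]$ in degree $n$ is the sum of the groups $\rH^k(L)$ with $k\equiv n\pmod2$. Together with (\ref{red}), this gives the required isomorphism. It carries $\tau_i$ and $\partial_i$ to the generators of $A_m$, so these operators satisfy the Weyl relations on the left-hand side as well. \hfill$\blacksquare$

\end{document}
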